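\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf HOW MANY COOPERATING AGENTS SURVIVE WITH LIMITED RESOURCES?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the model of Malarz and Ku\l akowski, agents feed their neighbours, pay a common Verhulst cost and drop out when their power reaches zero. Simulations showed a crisis which leaves few survivors. We treat this crisis rigorously, with random couplings and for all intensities of the interactions. In a large society the final percentage of survivors tends to zero. The fraction of active agents stays above $\exp(-Ct^2)$ for geometrical neighbours and above $\exp(-e^{Ct})$ for random ones. Both laws are attained, up to the constant, at arbitrarily large times. For random neighbours, exactly one agent survives with probability tending to one. For geometrical neighbours, the lifetime of mutual feeding diverges with the size of the society. Still, if the couplings are bounded away from zero, a steady state holds only a bounded number of agents.
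\end{abstract}

\section{Introduction}
Bills come to everybody.
Income is less reliable, because it lasts only as long as those who provide it.
Malarz and Ku\l akowski \cite{mk} wrote down a society of this kind, in which each agent lives on $M$ neighbours and all pay the same price for the shortage of resources.
They simulated $10^4$ agents and saw nearly all of them ruined.
With random neighbours one agent was usually left, whereas on a chain a cooperating group often reached a steady state.
Their analytical remarks concern a lone agent and identical couplings.
Here we prove that the crisis occurs for all intensities of the interactions, and we find how violent it is.
We also prove that the single survivor is the rule in a large random network, and we bound the size of the steady groups on a chain.

We know of no earlier theorem on these questions, but several related models have been analysed.
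Lanchier and Reed \cite{lr} proved that a positive density of cooperating agents is ruined on a line if they spend more than they earn on average; there, the rate of spending is prescribed.
Luck and Mehta \cite{lm} estimated the fraction of survivors under local competition by a mean-field approximation.
The role of closed loops of feeding is known from the work of Jain and Krishna \cite{jk}.
The replacement of a large sparse network by its local limit is the method of Lacker, Ramanan and Wu \cite{lrw}, extended to bankruptcies by Guo and Yan \cite{gy}.
We use this idea too.
Their convergence theorems concern local interactions, however, and do not tell who is left at the end.

\section{Model}
There are $N_0$ agents, and $N(t)$ of them are active at time $t$.
The power of an active agent obeys \cite{mk}
\begin{equation}
\frac{dP_i}{dt}=F_i(P)-\lambda_2 m^2,\qquad
F_i(P)=\lambda_1\sum_{j}J_{ij}P_j+\lambda_3\max_{j}\,d_{ij}P_j,
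\label{model}
\end{equation}
where $j$ runs over the $M\ge2$ neighbours who feed $i$, and $m=\langle P\rangle$ is the average power of the active agents.
When $P_i$ reaches zero, the agent is eliminated and $P_i=0$ for ever.
The total power $W$ satisfies $\dot W\ge-\lambda_2W^2$, so somebody always remains.

Random neighbours are $M$ distinct other agents, drawn uniformly and independently for each $i$.
Geometrical neighbours are the $M$ nearest agents on a periodic chain, with $M$ even.
The distributions of the random parameters are not fully specified in \cite{mk}.
We take the parameters independent, with $x_i=P_i(0)$ and $d_{ij}$ uniform on $[0,1]$, and $J_{ij}$ uniform on $[J_0,1]$, where $0\le J_0<1$.
Thus each agent has $2M+1$ parameters.
The intensities $\lambda_1,\lambda_2>0$ and $\lambda_3\ge0$ are arbitrary.
We put
\[
\Lambda=\lambda_1+\lambda_3,\qquad \rho=M\lambda_1+\lambda_3 .
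\]
Positive constants $c$, $C$ may change from line to line and never depend on $N_0$.

A {\em walk} from $i$ is a sequence of agents, starting with $i$, each fed by the next one.
A {\em path} is a walk without repetitions, and a {\em loop} is a path whose last agent is fed by the first.
A pair feeding each other is a loop.
Distances from $i$ are counted in steps of walks from $i$.
We define the lifetime of cooperation $T_c\le\infty$ as the first time when no loop of active agents is left.

It is convenient to keep the accounts in the form
\begin{equation}
G_i(t)=x_i+\int_0^tF_i(P)\,d\tau,\qquad U(t)=\lambda_2\int_0^tm^2\,d\tau .
\label{accounts}
\end{equation}
Then $P_i=G_i-U$ until the first time when $G_i\le U$.
If the cost $U$ is replaced by a prescribed continuous nondecreasing function, we call the system {\em driven}.
A driven system is monotone: no power decreases if parameters are raised or $U$ is lowered.
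Indeed, $F_i$ is nondecreasing and Lipschitz, so the usual comparison of differential equations holds between eliminations.
It also shows that an agent cannot fall earlier in the richer system.

For large $N_0$ the surroundings of a typical agent are those of an infinite line (geometrical neighbours) or of the root of an infinite tree with $M$ feeders per agent (random neighbours).
The number $V(r)$ of agents within distance $r$ is $Mr+1$ on the line, and lies between $2^r$ and $M^{r+1}$ on the tree.
We define the driven system on these graphs as the increasing limit of systems with zero powers outside a growing ball.
In this limit $G_i$ converges locally uniformly, by Dini's theorem, so the rule of elimination remains valid.
For a reference agent $0$ we write
\[
n^U(t)=\Pr(P_0(t)>0),\qquad w^U(t)=\E P_0(t).
\]

\section{Results and discussion}
We shall prove three statements.
Limits in probability and in law refer to $N_0\to\infty$.

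\medskip\noindent
{\bf (A)} {\em For both neighbourhoods, $N(\infty)/N_0\to0$ in probability.
For random neighbours, $N(t)/N_0$ converges in probability to a deterministic $n(t)>0$, and
\begin{equation}
0<\limsup_{t\to\infty}\frac{\ln\ln(1/n(t))}{t}<\infty .
\label{lawtree}
\end{equation}
For geometrical neighbours, every sequence of sizes has a subsequence along which $N(t)/N_0$ converges in law, jointly for any finite set of times.
The limit curve almost surely satisfies}
\begin{equation}
0<\limsup_{t\to\infty}\frac{\ln(1/n(t))}{t^2}<\infty .
\label{lawline}
\end{equation}

\noindent
{\bf (B)} {\em For random neighbours,
\begin{equation}
\lim_{T\to\infty}\limsup_{N_0\to\infty}\Pr(T_c>T)=0,\qquad
\lim_{N_0\to\infty}\Pr(N(\infty)=1)=1 .
\label{single}
\end{equation}
The power of the last agent decays as $1/(\lambda_2t)$.}

\medskip\noindent
{\bf (C)} {\em For geometrical neighbours, $\Pr(T_c\ge c\sqrt{\ln N_0})\to1$.
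For every $N_0$, almost surely, if the vector of powers tends to a nonzero limit, then
\begin{equation}
N(\infty)\le\frac{4M}{J_*}\left(1+\frac{\lambda_3}{\lambda_1}\right),
\label{size}
\end{equation}
where $J_*\ge J_0$ is the smallest coupling $J_{ij}$ between survivors.
If $J_0=0$, the number of agents in such a steady state is $O(\sqrt{N_0\ln N_0})$ in probability.}

\paragraph{The best possible agent.}
Let $Z$ solve $Z(t)=1+\rho\int_0^tZ\,d\tau-U(t)$.
This is the power in a driven society with all parameters equal to one.
In the true system, $P_i\le Z$ as long as $Z>0$, and so $\dot Z\ge\rho Z-\lambda_2Z^2$.
Hence, for all times,
\begin{equation}
Z\ge z_0=\min(1,\rho/\lambda_2),\qquad 0\le\dot U\le\lambda_2e^{2\rho t}.
\label{adm}
\end{equation}
We call a locally Lipschitz $U$ with $U(0)=0$ {\em admissible} if it satisfies \eqref{adm}.
These functions form a compact set under locally uniform convergence.
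For any of them, $P_i\le Z\le e^{\rho t}$ and $G_i\le e^{\rho t}$.
The difference $D_i=Z-P_i$ will be called the deficit.

For a large integer $r$ put $\delta=e^{-r}$.
We call an agent $r$-{\em perfect} if $x_i\ge1-\delta$ and $F_i(\one)\ge\rho-\delta$, where $\one=(1,\dots,1)$.
The probability of this lies between $c\delta^{M+2}$ and $\delta$.
There is a constant $b\in(0,1]$ such that, for admissible $U$, large $r$ and $1\le p\le r$,
\begin{equation}
\begin{gathered}
\text{if all agents within distance $p-1$ from $i$ are $r$-perfect,}\\
\text{then $P_i\ge Z/2$ on $[0,bp]$.}
\end{gathered}
\label{cone}
\end{equation}
To see this, note that $\dot D_k\le\delta Z+\rho\max_jD_j$ for an active perfect agent $k$, where $j$ runs over its feeders.
For an eliminated agent, $\dot D_k=\dot Z\le\rho D_k$.
Therefore the largest deficit $\Delta_q$ within distance $q<p$ from $i$ obeys
$\Delta_q(t)\le\delta(1+t)e^{\rho t}+\rho\int_0^t\Delta_{q+1}\,d\tau$.
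As $\Delta_p\le e^{\rho t}$, iteration gives
\[
D_i(t)\le\delta(1+t)e^{2\rho t}+e^{\rho t}\frac{(\rho t)^p}{p!}
\le(1+r)e^{(2\rho b-1)r}+\left(\rho b\,e^{1+\rho b}\right)^p
\]
for $t\le bp$.
This is below $z_0/2$ for small $b$ and large $r$, which proves \eqref{cone}.
We also take $b$ so small that \eqref{adm} implies $U(b)\le1/4$.
With $p=r$ we get
\begin{equation}
n^U(br)\ge e^{-CrV(r)} .
\label{lower}
\end{equation}

\paragraph{The limit of a large society.}
Fix a time horizon $T$; in this step the constants may depend on it.
Cut the graph at distance $R$ from agent $0$, and let $0<\eta\le1$.
Let $P^-$ be driven by $U+\eta$, with zero powers at distance $R$.
Let $P^+$ be driven by $U-\eta$, with powers $e^{\rho t}$ there.
Then $P_0^-\le P_0\le P_0^+$ in every system which contains the same ball and has an admissible cost within $\eta$ of $U$.
We estimate
\[
e_R(t)=\E\,[P_0^+(t)-P_0^-(t)]+\Pr(P_0^+(t)>0=P_0^-(t)).
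\]

On the tree, the powers of the feeders do not depend on $x_0$.
Up to time $t$, the two balances of agent $0$ differ by at most $h=2\eta+\Lambda\sum_j\int_0^t(P_j^+-P_j^-)\,d\tau$.
The values of $x_0$ for which it is active in only one system lie in an interval of length $h$.
Hence $e_R(t)\le C(\eta+\int_0^te_{R-1}\,d\tau)$, and
\begin{equation}
e_R\le C\eta+C^{R+1}/R! .
\label{local}
\end{equation}

On the line, let $Y$ be driven by $U-2\eta$ with zero boundary powers.
Let $t_q$ be the infimum of times when $P_i^+>Y_i$ for some $i$ within distance $q<R$, with $t_q=T$ if this does not occur before $T$.
For these agents $P_i^+-Y_i\le C(t-t_q)_+$, because incomes are bounded and $U$ does not decrease.
Within distance $q-1$, the excess of $G_i$ in $P^+$ over its value in $Y$ is then at most $C(t-t_q)_+^2$.
As long as this is below $\eta$, we have $P_i^+\le Y_i$.
Thus $t_{q-1}\ge\min(T,t_q+c\sqrt\eta)$, and $P_0^+\le Y_0$ on $[0,T]$ for $R=\lceil C/\sqrt\eta\,\rceil$.
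But $Y$ is just $P^-$ with the initial powers raised by $3\eta$.
This changes their joint law by at most $3\eta V(R)$ in total variation, so $e_R\le C\sqrt\eta$.

In both cases $n^U$ and $w^U$ are therefore continuous in $U$.
In the finite society, the balls around two randomly picked agents are disjoint copies of the limiting ball with probability tending to one.
By Chebyshev's inequality, for fixed $U,R,\eta,t$, the averages over all agents of $P_i^\pm$ and of the indicators of $P_i^\pm>0$ converge to their expectations.
We apply this to a finite $\eta$-net of admissible functions.
It follows that $N(t)/N_0-n^U(t)$ and $W(t)/N_0-w^U(t)$ tend to zero in probability, where $U$ is now the true, random cost.
By compactness this cost converges in law along subsequences.
By \eqref{accounts} and \eqref{lower}, each limit almost surely solves
\begin{equation}
U(t)=\lambda_2\int_0^t\left(w^U/n^U\right)^2d\tau .
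\label{self}
\end{equation}
On the tree, \eqref{local} with $R\to\infty$ shows that $n^U(t)$ and $w^U(t)$ are Lipschitz in the supremum norm of $U$ on $[0,t]$.
By Gronwall's inequality, the admissible solution of \eqref{self} is then unique.

From now on, $U$ on an infinite graph is an admissible solution of \eqref{self}, and we write $n$, $w$ and $m=w/n$.
All feeders have mean power $w$, so
\begin{equation}
\dot w\le(M\Lambda-\lambda_2m)\,w .
\label{wealth}
\end{equation}
Since $m\ge w$, the function $w$ is bounded on $[0,\infty)$.

\paragraph{Nobody lasts long without a long supply line.}
We claim that there are $\gamma\in(0,1)$ and arbitrarily large times $t$ such that
\begin{equation}
\begin{gathered}
\text{if agent $0$ is active at $t$, then some walk of $\lfloor\gamma t\rfloor$ steps from $0$}\\
\text{consists of agents active at time $\gamma t$.}
\end{gathered}
\label{supply}
\end{equation}

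Suppose first that $U(t)\ge e^{at}$ for some $a>0$ and arbitrarily large $t$.
At time $\gamma t$ all $G_i$ are at most $e^{\rho\gamma t}$, and later only agents active at that time can feed anybody.
If there is no walk as in \eqref{supply}, iteration of \eqref{accounts} terminates and gives
\[
G_0(t)\le e^{\rho\gamma t}\sum_{q\le\gamma t}\frac{(\rho t)^q}{q!}
\le\exp\left[(2\rho+\ln(1/\gamma))\gamma t\right].
\]
For small $\gamma$ this is less than $e^{at}$, so agent $0$ is not active.

In the remaining case $U(t)\le e^{o(t)}$.
The function $e^{-\rho t}Z(t)=1-\int_0^te^{-\rho\tau}dU$ decreases to some $\sigma\ge0$.
We show that $\sigma=0$.
Take a path $0,1,\dots,\ell$ with all $J_{k,k+1}\ge1/2$.
Suppose that agents $0,\dots,k$ have powers at least $H$ at time $\tau$, and that $U(\tau+L)\le H/2$.
Then they keep at least $H/2$ during a time $L$, after which agents $0,\dots,k-1$ have at least $\lambda_1LH/4$.
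For $L=4e/\lambda_1$, such a step multiplies $H$ by $e$ and uses up one agent.

Assume $\sigma>0$.
As $1/L<\rho$, we can fix $s$ with $Z(s)/2\ge e^{s/L}$ and $2U(\tau+L)\le e^{\tau/L}$ for all $\tau\ge s$.
By \eqref{cone}, each event $P_k(s)\ge Z(s)/2$ has the same positive probability.
Increasing events of independent variables are positively correlated \cite{harris}.
So all these events, together with the conditions on $J_{k,k+1}$, occur with probability at least $\pi^{\ell+1}$, for some $\pi\in(0,1)$ independent of $\ell$.
We can then repeat the step from time $s$, keeping $H\ge e^{\tau/L}$.
Put $L'=L/\pi$.
After a fixed number of steps, $2U(\tau+L')\le e^{\tau/L'}$ holds for all later $\tau$.
From then on we use steps of duration $L'$, which multiply $H$ by $e/\pi$ and keep $H\ge e^{\tau/L'}$.
After $\ell$ steps, $w\ge\pi^{\ell+1}H\ge ce^{\ell}$.
This contradicts the boundedness of $w$.
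Hence $\sigma=0$, and
\begin{equation}
Z(t)=\int_t^\infty e^{-\rho(\tau-t)}\,dU(\tau)\le e^{o(t)} .
\label{slow}
\end{equation}

Now let $0$ be active at $t$, and let the last agent of a path $0,\dots,q$, with $q\le\gamma t$, be eliminated by time $\gamma t$.
An active agent on this path has $\dot D_k\ge\lambda_1D_{k+1}$, and an eliminated one has $D_k=Z\ge z_0$.
By induction from $q$ to $0$, all these deficits are at least $z_0$ from the time $s=\gamma t+q/\lambda_1$ on.
Choose $\gamma$ so that $s\le t/2$.
Up to time $t$, the smallest deficit $\mu$ on the path belongs to an active agent, whence $\mu(\tau)\ge z_0+\lambda_1\int_s^\tau\mu$.
Therefore $Z(t)\ge\mu(t)\ge z_0e^{\lambda_1t/2}$.
For large $t$ this contradicts \eqref{slow}, and \eqref{supply} is proved.

\paragraph{The rate of the crisis.}
A long supply line amplifies a small gift made at its far end.
We use this to show that the survivors are either very rare or, on average, very rich.
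Take a large $t$ from \eqref{supply}, and put $s=\gamma t/2$, $r=\lfloor\eps t\rfloor$ and $\delta=e^{-r}$.
The number $\eps\le\gamma/2$ will be chosen below, and the constants in this step do not depend on it.
Let $t'\in[t,t+1]$, and suppose that
\begin{equation}
n(t')\ge2V(r)\,\delta^{V(r)} .
\label{notrare}
\end{equation}
The probability that some agent within distance $r$ from $0$ has only $r$-perfect agents within distance $r$ is at most $V(r)\delta^{V(r)}$.
So, with probability at least $n(t')/2$, three things occur.
Agent $0$ is active at $t'$.
A walk of $r$ steps from $0$ to some $j$ is active at time $2s$.
A nearest imperfect agent $i$ from $j$ lies at a distance $q\le r$.
There are at most $M^rV(r)$ choices of the walk and of $i$.
For one fixed choice, the event has probability at least $C^{-r}n(t')$.

On this event, replace each parameter $\xi$ by $(1+\xi)/2$ for the agents of the walk, for $i$ and for the feeders of $i$.
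The map is one-to-one and changes at most $Cr$ parameters.
Hence the image event also has probability at least $C^{-r}n(t')$, with a larger $C$.
Let $g_k\ge0$ be the resulting gain in $P_k$, with $U$ unchanged.
While $k$ is active in the original system, $g_k$ is the gain in $G_k$, so it does not decrease.
Moreover,
\begin{equation}
g_k(\tau)\ge\frac{\lambda_1}{2}\int_0^\tau g_l
\label{gain}
\end{equation}
during that time, for any feeder $l$ whose new coupling $J_{kl}$ is at least $1/2$.

After the change, $i$ and its feeders have powers at least $1/4$ on $[0,b]$.
There, $G_i(\tau)$ has grown by at least $(1-x_i)/2+\tau(\rho-F_i(\one))/8\ge\delta\tau/8$.
So $g_i(\tau)\ge\delta\tau/8$ on $[0,b]$, whether $i$ was originally active or not.
Consider a shortest path from $j$ to $i$, and its agent $p\ge1$ steps before $i$.
All agents within distance $p-1$ from this one are perfect.
In particular its couplings $J$ exceed $1/2$, and by \eqref{cone} it is active until $bp$.
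By \eqref{gain} and induction, its gain is at least $C^{-p}\delta$ on $[bp/2,b(p+1)/2]$.
Thus $g_j\ge C^{-r}$ on $[s,2s]$, also when $q=0$.
Using \eqref{gain} $r$ times along the walk, we obtain
\[
g_0(t')\ge g_0(2s)\ge C^{-r}\frac{(\lambda_1s/2)^r}{r!}\ge\left(\frac{c\gamma}{\eps}\right)^r .
\]
The contribution of the image event to $w(t')$ is therefore at least $n(t')(c\gamma/\eps)^r$, with a smaller $c$.
We fix $\eps$ so small that this gives $m(t')\ge2^r$.

If \eqref{notrare} holds for all $t'\in[t,t+1]$, then \eqref{wealth} yields $n(t+1)\le w(t+1)\le C\exp(-\lambda_22^r)$.
Since $n$ does not increase, in any case
\begin{equation}
n(t+1)\le\max\left\{2V(r)e^{-rV(r)},\;Ce^{-\lambda_22^r}\right\},\qquad r=\lfloor\eps t\rfloor .
\label{upper}
\end{equation}
Inserting the two forms of $V(r)$ in \eqref{lower} and \eqref{upper}, we get \eqref{lawtree} and \eqref{lawline}.
In particular $n(t)\to0$.
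Along any convergent subsequence, $\limsup\E N(\infty)/N_0\le\E n(t)$ for every $t$, and (A) follows.

\paragraph{Random neighbours: a block of agents.}
A vanishing percentage could still hide a surviving loop.
To exclude it we use a block argument of the kind familiar from percolation \cite{grimmett}.
A {\em block} is a path $0,\dots,r-1$, whose last agent is fed by the prescribed power $P_r=G_r=e^{\rho t}$.
The other $M-1$ feeders of each agent, the {\em side} feeders, are roots of independent trees.
Everything is driven by the solution $U$ of \eqref{self}.
We solve the equations without eliminating the agents of the block, letting them feed with the positive parts of their powers.
The block {\em holds} until $T$ if all $P_k\ge0$ on $[0,T]$.
Let $\beta(r,T)$ be the probability of this.
We claim that
\begin{equation}
\text{for every $\eps>0$ there are $r$ and $T$ with }\ \beta(r,T)<\eps^r .
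\label{block}
\end{equation}

The idea is to remove the prescribed feeder.
Either agent $0$ remains active, which is improbable by (A), or the damage travels through the block very fast, which is improbable too.
Let $v\ge\max(1,\rho)$, $r=\lceil vT\rceil$ and $\alpha=1/(4M+2)$.
The constants below depend on neither $v$ nor $T$.
Let $1-\theta_k$ be the largest parameter of agent $k$.
For a block which holds, put $t_r=0$, and let $t_k$ be the first time $t\in[t_{k+1},T]$ with
\begin{equation}
\Lambda\int_{t_{k+1}}^tP_{k+1}\,d\tau=\frac{\theta_k}{4}\,G_k(t).
\label{front}
\end{equation}
We put $t_k=\infty$ if there is none.

Draw the parameters of the agents $0,\dots,r-1$ anew, keep the side trees, and replace the prescribed feeder by the root of another independent tree.
The result is a copy of the whole tree; call its powers $Y_k$.
With conditional probability at least $\Theta=\prod_k(\theta_k/2)^{2M+1}$, all new parameters of each $k$ exceed $1-\theta_k/2$.
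They then exceed the old ones by a factor of at least $1+\theta_k/2$.
In this case $Y_k>P_k$ at all times $t\le T$ before $t_k$.
Indeed, if this is true for $k+1$, then before $t_k$ the new value of $G_k$ is at least $(1+\theta_k/2)(1-\theta_k/4)G_k>G_k\ge U$.
So $t_0=\infty$ implies $Y_0(T)>0$.
Since $\theta_k$ has a bounded density, Markov's inequality for $\Theta^{-\alpha}$ gives $\Pr(\Theta<v^{-r})\le(Cv^{-\alpha})^r$.
Therefore
\begin{equation}
\Pr(\text{the block holds},\ t_0=\infty)\le v^rn(T)+(Cv^{-\alpha})^r .
\label{slowfront}
\end{equation}

Now let $t_0\le T$.
Let $f_k$ be $\Lambda$ times the total power of the side feeders of $k$, and put
\[
H_k=\max_{t_k\le t\le T}e^{-v(t-t_k)}G_k(t),\qquad
Q_k=\frac{4\Lambda}{v\theta_k}\,e^{v(t_k-t_{k+1})}H_{k+1},
\]
\[
S_k=\int_{\lfloor t_k\rfloor}^\infty e^{1+\lfloor t_k\rfloor-\tau}f_k(\tau)\,d\tau .
\]
By \eqref{front}, for $t\ge t_k$,
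\[
G_k(t)\le\frac{4\Lambda}{\theta_k}\int_{t_{k+1}}^tG_{k+1}\,d\tau+\int_{t_k}^tf_k\,d\tau .
\]
This gives $H_k\le Q_k+S_k$ and, at $t=t_k$, also $x_k\le Q_k$.
Hence $Q_k(1+S_k)/x_k$ is at least $\max(H_k,1)$.
We iterate from $H_r=1$ and use $e^{vt_0}\le e^r$, which yields
\[
\prod_{k<r}\frac{1+S_k}{\theta_kx_k}\ge\left(\frac{v}{4e\Lambda}\right)^r .
\]
There are at most $4^r$ possible monotone sequences $\lfloor t_k\rfloor$.
For each fixed sequence the factors on the left are independent.
Their moments of order $\alpha$ are bounded, because $w$ is bounded and $\E(\theta_kx_k)^{-\alpha}<\infty$.
By Markov's inequality, the probability that the block holds with $t_0\le T$ is at most $(Cv^{-\alpha})^r$.
Together with \eqref{slowfront},
\[
\beta(r,T)\le v^rn(T)+2(Cv^{-\alpha})^r .
\]
Choose $v$ with $Cv^{-\alpha}\le\eps/4$.
By \eqref{lawtree}, there is then a $T$ with $v^rn(T)<\eps^r/2$.
This proves \eqref{block}.

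\paragraph{Random neighbours: all loops break.}
Take $r$ and $T$ from \eqref{block} for $\eps=1/(2M)$.
Replace $U$ by $U-\eta$, and the side powers by their upper bounds $P^+$ cut at distance $R$.
By \eqref{local}, as $R\to\infty$ and $\eta\to0$, the powers in this enriched block converge to the original ones, uniformly on $[0,T]$ and in probability.
Holding is a closed condition.
We can thus fix $R$ and $\eta$ so that the enriched block holds with probability less than $\eps^r$.

In the finite society, condition on given $\ell\le\lceil2\ln N_0\rceil$ agents forming a path or a loop.
It contains $\lfloor(\ell-1)/r\rfloor$ disjoint blocks.
Reveal their side trees to depth $R$, one block after another.
For each block, the probability of meeting an agent already seen, or one on the path, is $O(\ell/N_0)$.
If this happens, we stop revealing and say that the block passes.
Otherwise its parameters are fresh, and we say that it passes if its enriched version holds.
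For large $N_0$, all blocks pass with probability at most $\eps^{\ell-r}$.

With probability tending to one, the true cost is within $\eta$ of $U$ on $[0,T]$.
Then, by monotonicity, all blocks pass on every path which is active at time $T$.
The expected numbers of loops and of paths with $\ell$ agents are at most $M^\ell$ and $N_0M^\ell$.
A loop longer than $\lceil2\ln N_0\rceil$ contains a path of that many agents.
So the probability that a loop with more than $\ell_0$ agents is active at $T$ is at most
\begin{equation}
(2M)^r\left(2^{-\ell_0}+N_02^{-2\ln N_0}\right)+o(1)=(2M)^r2^{-\ell_0}+o(1).
\label{long}
\end{equation}

It remains to treat loops of a fixed length $\ell$.
Let $\beta_\ell(T')$ be the probability that such a loop, with independent side trees and driven by $U$, holds until $T'$ in the same sense as a block.
By the same approximation, the expected number of these loops active at $T'$ is at most $M^\ell\beta_\ell(T')+o(1)$.
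We show that $\beta_\ell(T')\to0$ as $T'\to\infty$.

Otherwise the loop holds for ever with positive probability.
By (A), each side feeder is almost surely eliminated, so its power is an element of the separable space $L^1(0,\infty)$.
We can pick a realization which holds for ever, in which all parameters of the loop are below one and all side powers lie in the support of their law in $L^1$.
Fix a small $\kappa>0$.
Say that a fresh agent imitates an agent of this loop if its couplings are larger, its initial power is larger by at least $\kappa$, and each of its side powers is within $\kappa/(M\Lambda)$ of the corresponding one in $L^1$.
This has probability at least some $\pi>0$.
Suppose that the agents of a block imitate those of the loop periodically.
By induction from the prescribed feeder, their powers are never smaller than those in the loop.
Hence $\beta(r,T)\ge\pi^r$ for all $r$ and $T$, against \eqref{block}.
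Taking first $\ell_0$ large in \eqref{long}, and then $T'$ large, we get the first limit in \eqref{single}.

\paragraph{The last agent.}
We need a remark valid for both neighbourhoods.
Fix the network, the couplings, a time $t$, the set $S$ of agents active at $t$ and the order in which the others fell.
The initial powers can be recovered from the powers of $S$ at $t$ and the $N_0-|S|$ times of elimination.
To do so, we integrate \eqref{model} backwards and insert each fallen agent with zero power.
This is a locally Lipschitz map between subsets of $\mathbb{R}^{N_0}$, so it takes null sets to null sets.
Consequently,
\begin{equation}
\Pr\left(\text{the active set at $t$ is $S$, and }(P_i(t))_{i\in S}\in\mathcal N\right)=0
\label{null}
\end{equation}
for every Lebesgue null set $\mathcal N\subset\mathbb{R}^S$.

Suppose that the final survivors contain no loop, and consider times after the last elimination.
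Some survivor has no active feeder; we call such an agent unfed.
Its survival implies $U(\infty)<\infty$.
Then the power $P_k=G_k-U$ of every survivor has a limit, and this limit is zero because $\int m^2dt<\infty$.
It follows that $P_k\le y=U(\infty)-U$, with equality for the unfed agents.
So $\dot y\ge-\lambda_2y^2$, and $\int y\,dt=\infty$.
A survivor fed by an unfed agent would have $G_k\to\infty$, which is impossible.
As there are no loops, all survivors are unfed, and their powers are equal.
By \eqref{null} at integer times, this has probability zero for two or more agents.
One agent is left, with $\dot P=-\lambda_2P^2$, and (B) is proved.

\paragraph{Geometrical neighbours.}
Divide the chain into segments of $Mr+2$ agents.
Each is entirely $r$-perfect with probability at least $e^{-Cr^2}$, independently of the others.
For $r=\lfloor c\sqrt{\ln N_0}\rfloor$ with small $c$, such a segment exists with probability tending to one.
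The true cost is admissible, so by \eqref{cone} the two middle agents of the segment feed each other until time $br$.
This is the first part of (C).

Suppose now that the powers of the $N$ final survivors tend to $P^*\ne0$, with average $m>0$.
Then
\begin{equation}
AP^*=\lambda_2m^2\one,
\label{steady}
\end{equation}
where $A_{ij}=\lambda_1J_{ij}$ for surviving neighbours, with $\lambda_3d_{ij}$ added for one $j=j(i)$ which attains the maximum in \eqref{model}.
All other entries, including the diagonal, are zero.
By \eqref{steady}, every survivor has a surviving neighbour of positive power.

There are finitely many choices of the survivors and of $j(i)$; fix one.
Given the directions of the rows of $A$, their lengths have a joint density.
If $A$ is singular, $\one$ lies in its range only when the inverse lengths lie in a proper subspace, which has probability zero.
If $A$ is invertible, \eqref{steady} has at most one solution with $m>0$.
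This solution does not depend on the $d_{ij}$ with $j\ne j(i)$, so almost surely each maximum is attained only once.
Thus there are almost surely finitely many possible limits, and \eqref{model} is smooth near each of them, with the Jacobian
\[
K=A-\kappa\one\one^T,\qquad \kappa=2\lambda_2m/N .
\]
If $K$ has an eigenvalue with positive real part, the points whose trajectories stay near $P^*$ lie on a manifold of dimension less than $N$.
This is the centre-stable manifold theorem \cite[Theorem III.7]{shub}.
By \eqref{null} at integer times, such a limit is almost surely not reached.

So all eigenvalues of $K$ have nonpositive real parts.
As in the Routh--Hurwitz test, the coefficients of its characteristic polynomial are then nonnegative.
For the sum of the principal minors of order two this means
\begin{equation}
\sum_{i<j}A_{ij}A_{ji}\le\kappa\sum_{i<j}(A_{ij}+A_{ji}).
\label{minors}
\end{equation}
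On the chain, feeding is mutual.
For each pair of surviving neighbours both entries are at least $\lambda_1J_*$, so $A_{ij}A_{ji}\ge\frac12\lambda_1J_*(A_{ij}+A_{ji})$.
Hence $\kappa\ge\lambda_1J_*/2$.
Each column of $A$ sums to at most $M\Lambda$, so adding the equations \eqref{steady} gives $\lambda_2m\le M\Lambda$.
These two inequalities yield \eqref{size}.

Finally, let $J_0=0$.
The rows of $A$ sum to at most $\rho$, so \eqref{minors} gives $\sum J_{ij}J_{ji}\le2M\Lambda\rho/\lambda_1^2$.
The sum runs over the pairs of surviving neighbours, of which there are at least $N/2$.
For $0<y<1$, at most $C/y$ of them have $J_{ij}J_{ji}>y$.
In the whole chain, the expected number of pairs with $J_{ij}J_{ji}\le y$ is $\frac12MN_0\,y(1-\ln y)$.
The choice $y=(N_0\ln N_0)^{-1/2}$ completes the proof of (C).

\section{Conclusions}
The crisis seen in \cite{mk} cannot be avoided by any choice of the intensities, and it is faster than exponential along a sequence of times.
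The small percentage of survivors reported there is, for our distributions, an effect of finite size.
The advantage of geometrical neighbours, which Malarz and Ku\l akowski attributed to reciprocity, takes two precise forms.
The decay is at most Gaussian, while for random neighbours it reaches a double exponential.
Also, the lifetime of cooperation diverges with $N_0$, while for random neighbours it stays bounded in probability.
Yet by \eqref{minors}, reciprocity is also what limits the size of a stable group.

Some questions remain open.
The upper bound \eqref{upper} is proved along a sequence of times, so quiet periods between the waves of elimination are not excluded.
Our arguments use the independence of the couplings, and do not cover couplings normalized by their sum.
For the chain, we have not shown that the limit curve is unique, or that a surviving group always reaches a steady state.
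Nor do we know whether the probability that a group survives there stays positive as $N_0\to\infty$.

\end{document}
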